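\documentclass[final,3p,times,sort]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\def\HH{\mathcal{H}}
\def\KG{\operatorname{KG}}
\def\SG{\operatorname{SG}}
\def\cd{\operatorname{cd}}
\def\ecd{\operatorname{ecd}}
\def\alt{\operatorname{alt}}
\def\rk{\operatorname{rk}}
\def\run{\operatorname{run}}

\begin{document}

\begin{frontmatter}
\title{A sharp Lebesgue-type theorem for the cube\\ and the colorability defect of general Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
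The Borsuk--Ulam theorem loses a factor of two when its target $\mathbb{R}^d$ is replaced by an arbitrary $d$-dimensional simplicial complex, and several topological bounds for Kneser graphs inherit this loss. We prove a theorem for the cube in which nothing is lost: every continuous map from $[0,1]^n$ to a $d$-dimensional complex has a fiber of $\ell_1$-diameter at least $n-d$. This is best possible, and it determines all Urysohn widths of the $\ell_1$-cube. In discrete form, if the subsets of an $n$-set are colored so that each color class has Hamming diameter at most $D$, then some maximal chain receives at least $n-D+1$ colors. We deduce a generalization of the Lov\'asz--Kneser theorem, and of the bounds of Dol'nikov and of Abyazi Sani and Alishahi, to arbitrary labelings of the Boolean lattice. In particular, every independent representation of a general Kneser graph, over any matroid, has rank at least the equitable colorability defect. This is roughly twice the bound of Alishahi and Meunier.
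\end{abstract}
\end{frontmatter}

\section{Introduction and Main Results}

We write $[n]$ for $\{1,\ldots,n\}$ and $2^{[n]}$ for the family of its subsets. The {\it Hamming distance} between $S,T\subseteq[n]$ is $|S\triangle T|$. A {\it maximal chain} is a sequence $S_0\subset S_1\subset\cdots\subset S_n$ of subsets of $[n]$ with $|S_i|=i$. A hypergraph $\HH=([n],E(\HH))$ has nonempty subsets of $[n]$ as its edges, and a set of vertices is {\it independent} if it contains no edge. The {\it general Kneser graph} $\KG(\HH)$ has vertex set $E(\HH)$, two vertices being adjacent when they are disjoint. If $E(\HH)$ consists of all $k$-subsets of $[n]$, where $n\geq 2k$, this is the {\it Kneser graph} $\KG(n,k)$.

Lov\'asz~\cite{Lov} proved that $\chi(\KG(n,k))=n-2k+2$. Dol'nikov~\cite{Dol} extended this to $\chi(\KG(\HH))\geq\cd(\HH)$. Here the {\it colorability defect} $\cd(\HH)$ is the minimum of $n-|N_1|-|N_2|$ over all pairs of disjoint independent sets $N_1,N_2$. Allowing only pairs whose sizes differ by at most one gives the {\it equitable colorability defect} $\ecd(\HH)\geq\cd(\HH)$. It was introduced by Abyazi Sani and Alishahi~\cite{AA}, whose main bound, in the case of graphs, reads
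\begin{equation}\label{eq:AA}
\chi(\KG(\HH))\geq\ecd(\HH).
\end{equation}

Much later work asks what remains of such bounds when the total number of colors is replaced by a weaker measure. The {\it local chromatic number} $\psi(G)$ is the least $q$ such that some proper coloring of $G$ has at most $q$ colors in every closed neighborhood~\cite{EFHKRS}. The {\it minrank of $\overline G$} over a field is the least rank of a $V(G)\times V(G)$ matrix with nonzero diagonal entries and with zeros at all adjacent pairs of $G$. Both are instances of a notion due to Alishahi and Meunier~\cite{AM}. An {\it independent representation} of $G$ over a matroid $M$ assigns to each vertex $v$ an element $u_v$ of $M$ that is not spanned by the elements assigned to the neighbors of $v$.

Suppose that one of the standard topological bounds gives $\chi(G)\geq t\geq 2$. Simonyi and Tardos~\cite{ST06}, extending a result of Fan~\cite{Fan}, found a multicolored $K_{\lfloor t/2\rfloor,\lceil t/2\rceil}$ in every proper coloring of $G$, so that $\psi(G)\geq\lceil t/2\rceil+1$. Alishahi and Meunier~\cite{AM}, improving on Haviv~\cite{Hav}, obtained the same lower bound for the rank of any independent representation. These bounds are attained by certain Schrijver graphs~\cite{ST06}. The loss of one half has a topological source: the sphere $S^{2d-1}$ can be mapped to a $d$-dimensional complex so that no two antipodal points have the same image~\cite{Shc,IJ}.

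Our main result says that, on the cube, the loss disappears if we ask for two distant points instead of two antipodal ones.

\begin{theorem}\label{thm:width}
Let $0\leq d<n$ and let $Y$ be a finite simplicial complex of dimension at most $d$. For every continuous map $f\colon[0,1]^n\to Y$, there are points $x,y\in[0,1]^n$ such that
$$f(x)=f(y)\qquad\text{and}\qquad\|x-y\|_1\geq n-d.$$
\end{theorem}

The projection onto $d$ coordinates shows that $n-d$ cannot be increased. The {\it Urysohn $d$-width} of a compact metric space is the infimum, over all continuous maps to $d$-dimensional complexes, of the largest diameter of a fiber. Few exact values of this width are known, see~\cite{Gou,AKV}. Theorem~\ref{thm:width} shows that it equals $n-d$ for the $\ell_1$-cube. For comparison, the Borsuk--Ulam theorem for polyhedra~\cite{Shc,IJ} yields the lower bound $n-2d$, and Stesin's computation of Alexandrov widths~\cite{Ste} yields $(n-d)/2$.

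The theorem has the following discrete form, in which the total number of colors is unrestricted.

\begin{theorem}\label{thm:chain}
Suppose that $2^{[n]}$ is colored so that any two sets of the same color are at Hamming distance at most $D$. Then some maximal chain receives at least $n-D+1$ distinct colors.
\end{theorem}

\begin{example}
For $0\leq D\leq n$, coloring $S$ by $S\cap[n-D]$ shows that Theorem~\ref{thm:chain} is sharp. To see its relation to Kneser graphs, take a proper $t$-coloring of $\KG(n,k)$ and label each $S\subseteq[n]$ by the set of colors of its $k$-subsets. Two sets with the same label satisfy $|S\setminus T|\leq k-1$ and $|T\setminus S|\leq k-1$, so we may take $D=2k-2$. A chain receives at most $t+1$ labels, and hence $t\geq n-2k+2$.
\end{example}

Let $Q_n$ be the graph on $2^{[n]}$ in which sets at Hamming distance one are adjacent. A maximal chain is a path with $n$ edges in $Q_n$.

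\begin{corollary}\label{cor:red}
Suppose that some edges of $Q_n$ are red and that every maximal chain has at least $m$ red edges. Then some red path joins two sets at Hamming distance at least $m$.
\end{corollary}

We now return to general Kneser graphs. A map $\varphi$ from $2^{[n]}$ to an arbitrary set is {\it $\HH$-separating} if $\varphi(S)\neq\varphi(T)$ whenever $S\setminus T$ contains an edge of $\HH$. A {\it change} of $\varphi$ along a maximal chain is an index $i$ with $\varphi(S_{i-1})\neq\varphi(S_i)$.

\begin{theorem}\label{thm:sep}
For every hypergraph $\HH$ on $[n]$ and every $\HH$-separating map $\varphi$, there is a maximal chain along which $\varphi$ has at least $\ecd(\HH)$ changes.
\end{theorem}

Inequality~\eqref{eq:AA} is the case in which $\varphi(S)$ is the set of colors of the edges contained in $S$. Since Theorem~\ref{thm:sep} assumes no structure on the labels, it applies equally to the flats of a matroid, representable or not.

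\begin{theorem}\label{thm:matroid}
Let $\HH$ be a hypergraph and let $l,m$ be positive integers with $l+m=\ecd(\HH)$. For every independent representation of $\KG(\HH)$ over a matroid, there are sets $V_1,V_2\subseteq E(\HH)$ such that
\begin{itemize}
\item $|V_1|=l$ and $|V_2|=m$,
\item every vertex of $V_1$ is adjacent to every vertex of $V_2$, and
\item for $i=1,2$, the elements assigned to $V_i$ are distinct and independent in the matroid.
\end{itemize}
\end{theorem}

Alishahi and Meunier~\cite{AM} obtain such a subgraph with $|l-m|\leq1$. Simonyi and Tardos~\cite{ST07} obtain multicolored $K_{l,m}$'s with unequal sides for proper colorings that use exactly $l+m$ colors. The most unbalanced case of Theorem~\ref{thm:matroid} removes the factor of two discussed above.

\begin{corollary}\label{cor:rank}
If $\KG(\HH)$ has an independent representation over a matroid $M$, then $\rk M\geq\ecd(\HH)$. In particular, $\ecd(\HH)$ is a lower bound for $\psi(\KG(\HH))$ and for the minrank of $\overline{\KG(\HH)}$ over any field.
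\end{corollary}

For $\KG(n,k)$, each of these bounds equals $n-2k+2$ and is attained by an optimal coloring. All of our applications concern graphs. We do not obtain their analogues for $r$-uniform Kneser hypergraphs with $r\geq3$, and we do not remove the assumption that $r$ is prime from the colorful theorems of~\cite{Meu,AA}.

\medskip
\noindent{\bf Plan.} Section~\ref{sec:proofs} collects the topological tools, proves Theorem~\ref{thm:width}, and derives the other results from it. In Section~\ref{sec:compare}, we show that the alternation number cannot replace the equitable defect in our results. We end with a possible strengthening of Corollary~\ref{cor:red} that would imply Stahl's conjecture.

\section{Proofs of the main results}\label{sec:proofs}

To prove Theorem~\ref{thm:width}, we take a large prime $p$ and look for a cyclic sequence of $p$ points in one fiber of $f$. The space of sequences has about $pn$ dimensions, and forcing the points into one fiber costs $pd$ of them. We spend the remaining dimensions on forcing the coordinates to oscillate between $0$ and $1$. Each such dimension adds one to the $\ell_1$-length of the sequence, so two consecutive points are at distance almost $n-d$.

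Placing many points on a cycle of large prime length is an idea from a preprint of Frick and Sober\'on~\cite{FS}; none of its statements is used here. An auxiliary large prime also appears, for maps to polyhedra, in work of Karasev~\cite{Kar}. Counting sign changes goes back in this subject to Ziegler~\cite{Zie} and to Alishahi and Hajiabolhassan~\cite{AH}. They count changes along the ground set, whereas we count them along the cycle, separately for each element of the ground set.

\subsection{Basic Tools}

We follow the terminology of~\cite{Mat} and identify a simplicial complex with its geometric realization. Throughout, $p$ is an odd prime and
$$\zeta=\exp(\pi\sqrt{-1}/p),\qquad \omega=\zeta^2.$$
The entries of a $p$-tuple are indexed by the integers modulo $p$. The generator $\sigma$ of $Z_p$ acts on $p$-tuples by the shift $(\sigma z)_i=z_{i-1}$, and on $\mathbb{C}^N$ by multiplication by $\omega$. The unit sphere $S^{2N-1}\subset\mathbb{C}^N$ is the join of $N$ cycles of length $p$, so it is a free simplicial $Z_p$-complex. The join of two free $Z_p$-complexes $L$ and $L'$ is free and has dimension $\dim L+\dim L'+1$.

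We use Dold's theorem~\cite{Dold} in the following form (see \cite[Section~6.2]{Mat}): {\it if there is a continuous $Z_p$-equivariant map from a free $Z_p$-sphere of dimension $q$ to a finite free simplicial $Z_p$-complex $L$, then $\dim L\geq q$.}

We also use the standard triangulation of a product~\cite[Chapter~II]{ES}. Let $Y$ be a finite complex whose vertices are integers. Then $Y^p$ has a triangulation whose vertices are the $p$-tuples of vertices of $Y$. A set of tuples is a simplex if it is a chain in the coordinatewise order and each of its $p$ projections is a simplex of $Y$. The projections $Y^p\to Y$ are affine on these simplices. Applied to $n$ copies of a segment, the same construction triangulates $[0,1]^n$, with the chains in $2^{[n]}$ as simplices.

\begin{lemma}\label{lem:target}
Let $Y$ be a finite complex of dimension at most $d$. There exist
\begin{itemize}
\item a finite free simplicial $Z_p$-complex $L$, possibly empty, of dimension at most $pd$,
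\item a continuous invariant function $\lambda\colon Y^p\to[0,1]$ that vanishes only at points $(y,\ldots,y)$, and
\item a continuous equivariant map $h\colon\{\lambda>0\}\to L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the subcomplex of $Y^p$ induced by the nonconstant tuples. Suppose that a nontrivial element of $Z_p$ fixes a simplex of $L$. Then so does $\sigma$, and the simplex contains both $v$ and $\sigma v$ for some vertex $v$. These two tuples are comparable and have the same sum, so they are equal. Thus $v$ is constant, which is impossible. Hence $L$ is free.

For a point of $Y^p$, let $\lambda$ be the sum of its barycentric coordinates at the vertices of $L$. When $\lambda>0$, dividing these coordinates by $\lambda$ gives a point $h$ of $L$. When $\lambda=0$, the point is a convex combination of constant tuples, so its $p$ projections coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}

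We first define the measure of oscillation. For a cyclic word $w\in\{0,1\}^p$, let $\run(w)$ be the number of indices $i$ with $w_{i-1}=0$ and $w_i=1$. Thus $0\leq\run(w)\leq(p-1)/2$, and $w$ changes its value exactly $2\run(w)$ times around the cycle. Call $w$ a {\it rounding} of $z\in[0,1]^p$ if $w_i=z_i$ whenever $z_i\in\{0,1\}$, and put
$$\rho(z)=\min\{\run(w)\colon w\text{ is a rounding of }z\}.$$
For $0<s<1$, the indicator vector $w^s$ of $\{i\colon z_i>s\}$ is a rounding of $z$. Therefore
\begin{equation}\label{eq:var}
\sum_{i=1}^p|z_i-z_{i-1}|=\int_0^1\sum_{i=1}^p|w^s_i-w^s_{i-1}|\,ds\geq2\rho(z).
\end{equation}
The key step is that each value of $\rho$ can be detected by a single complex-valued equivariant function.

\begin{lemma}\label{lem:detect}
There are continuous functions $G_j\colon[0,1]^p\to\mathbb{C}$, for $0\leq j\leq(p-1)/2$, such that for every $z$,
\begin{itemize}
\item[{\rm a)}] $G_j(\sigma z)=\omega^jG_j(z)$,
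\item[{\rm b)}] $G_j(z)=0$ if $j<\rho(z)$, and
\item[{\rm c)}] $G_j(z)\neq0$ if $j=\rho(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonconstant word $w$ has $\run(w)$ maximal cyclic blocks of ones. Each block is the reduction modulo $p$ of an interval $\{a,a+1,\ldots,b-1\}$ of integers with $a<b<a+p$. The pair $(a,b)$ is unique up to adding the same multiple of $p$ to both entries. Since $\zeta^{2p}=1$, the number $\zeta^{a+b}$ depends only on the block. Let $\theta(w)$ be the product of these numbers over all blocks of $w$, and set $\theta(w)=1$ for the two constant words. Define
$$P_z(w)=\prod_{i\colon w_i=1}z_i\prod_{i\colon w_i=0}(1-z_i)
\qquad\text{and}\qquad
G_j(z)=\sum_{w\colon\run(w)=j}P_z(w)\,\theta(w).$$
The shift increases both $a$ and $b$ by one for every block, so $\theta(\sigma w)=\omega^{\run(w)}\theta(w)$. Together with $P_{\sigma z}(\sigma w)=P_z(w)$, this gives a). The weight $P_z(w)$ is positive if $w$ is a rounding of $z$, and zero otherwise. This gives b), and also c) when $\rho(z)=0$.

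Now let $j=\rho(z)\geq1$. Then $z$ has an entry $0$ and an entry $1$. Call a position $i$ {\it fixed} if $z_i\in\{0,1\}$. The fixed positions cut the cycle into arcs, and we call an arc {\it switching} if $z$ has different values at its two ends. Every rounding changes its value at least once on each switching arc. Moreover, there are roundings that change exactly once on each switching arc and nowhere else. Hence there are exactly $2j$ switching arcs, and these roundings are precisely the roundings with $\run(w)=j$.

Represent the switching arcs by integer intervals $[u_s,v_s]$ with
$$u_1<v_1\leq u_2<v_2\leq\cdots\leq u_{2j}<v_{2j}\leq u_1+p\qquad\text{and}\qquad z_{u_1}=0.$$
A rounding with $\run(w)=j$ is determined by choosing, independently for each $s$, the index $c_s\in\{u_s+1,\ldots,v_s\}$ with $w_{c_s-1}\neq w_{c_s}$. Its blocks of ones are $\{c_{2s-1},\ldots,c_{2s}-1\}$ for $s\in[j]$. Consequently,
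$$\theta(w)=\zeta^{c_1+\cdots+c_{2j}}\qquad\text{and}\qquad P_z(w)=\kappa\prod_{s=1}^{2j}\mu_s(c_s).$$
Here $\mu_s(c_s)>0$ is the contribution of the interior positions of the $s$th switching arc. The factor $\kappa>0$ is the contribution of all other positions, and it does not depend on the choices. It follows that
$$G_j(z)=\kappa\prod_{s=1}^{2j}\left(\sum_{c=u_s+1}^{v_s}\mu_s(c)\,\zeta^c\right).$$
In the $s$th factor, the arguments $\pi c/p$ lie in an interval of length $\pi(v_s-u_s-1)/p<\pi$. All of its terms therefore lie in one open half-plane bounded by a line through the origin, and the factor is nonzero. This proves c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We view $X=(x_1,\ldots,x_p)\in([0,1]^n)^p$ as a matrix with rows $x_1,\ldots,x_p$ and columns $z^1,\ldots,z^n\in[0,1]^p$. The group $Z_p$ shifts the rows cyclically. Put
$$\rho(X)=\rho(z^1)+\cdots+\rho(z^n).$$

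\begin{claim}\label{claim:g}
For every integer $a\geq1$, there is a continuous function $g_a\colon([0,1]^n)^p\to\mathbb{C}$ such that $g_a(\sigma X)=\omega g_a(X)$ for all $X$, and $g_a(X)\neq0$ whenever $\rho(X)=a$.
\end{claim}

For $1\leq j\leq(p-1)/2$, let $j^*\in[p-1]$ be the inverse of $j$ modulo $p$. Define
$$g_a(X)=\sum_{(j_1,\ldots,j_n)}G_{j_e}(z^e)^{\,j_e^*}\prod_{e'\neq e}\big|G_{j_{e'}}(z^{e'})\big|.$$
The sum runs over the tuples in $\{0,\ldots,(p-1)/2\}^n$ with $j_1+\cdots+j_n=a$, and in each term $e$ is the first index with $j_e>0$. By part a) of Lemma~\ref{lem:detect}, the shift multiplies every term by $\omega$. Suppose that $\rho(X)=a$. By part b), a term vanishes unless each entry of its tuple is at least the corresponding entry of $(\rho(z^1),\ldots,\rho(z^n))$. Both tuples have sum $a$, so only the term of $(\rho(z^1),\ldots,\rho(z^n))$ remains. That term is nonzero by part c), which proves the claim.

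\begin{claim}\label{claim:X}
If $p\geq n+4$, then there is an $X$ with $f(x_1)=\cdots=f(x_p)$ and
$$2\rho(X)\geq p(n-d)-n-1.$$
\end{claim}

Let $\Sigma$ be the unit sphere in the space of real $p\times n$ matrices whose columns sum to zero. It has dimension $n(p-1)-1$, and $Z_p$ acts freely on it because $p$ is prime. Given $\xi\in\Sigma$, subtract from each column its smallest entry, and then divide the whole matrix by its largest entry. The divisor is positive, since some column of $\xi$ is nonconstant. This defines a continuous equivariant map $\xi\mapsto X(\xi)\in([0,1]^n)^p$. Some column of $X(\xi)$ contains both $0$ and $1$, so $\rho(X(\xi))\geq1$.

Set
$$N=\left\lfloor\frac{p(n-d)-n-2}{2}\right\rfloor\geq1
\qquad\text{and}\qquad
g(\xi)=\big(g_1(X(\xi)),\ldots,g_N(X(\xi))\big)\in\mathbb{C}^N.$$
Take $L$, $\lambda$, and $h$ from Lemma~\ref{lem:target}. Write $\lambda(\xi)$ and $h(\xi)$ for their values at $(f(x_1),\ldots,f(x_p))$, where $x_1,\ldots,x_p$ are the rows of $X(\xi)$. If $\lambda$ and $g$ had no common zero on $\Sigma$, then
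$$\xi\longmapsto\frac{\lambda(\xi)}{\lambda(\xi)+\|g(\xi)\|}\,h(\xi)\ \oplus\ \frac{\|g(\xi)\|}{\lambda(\xi)+\|g(\xi)\|}\,\frac{g(\xi)}{\|g(\xi)\|}$$
would be a continuous equivariant map from $\Sigma$ to the free complex $L*S^{2N-1}$. (A term with coefficient zero is omitted.) This contradicts Dold's theorem, because
$$\dim(L*S^{2N-1})\leq pd+2N\leq n(p-1)-2.$$
Hence $\lambda(\xi)=0$ and $g(\xi)=0$ for some $\xi$. Let $X=X(\xi)$. The first equation gives $f(x_1)=\cdots=f(x_p)$. By Claim~\ref{claim:g}, the second gives $\rho(X)\notin[N]$. Since $\rho(X)\geq1$, we obtain $2\rho(X)\geq2N+2\geq p(n-d)-n-1$, which proves the claim.

Let $X$ be as in Claim~\ref{claim:X}. Summing~\eqref{eq:var} over its columns gives
$$\frac1p\sum_{i=1}^p\|x_i-x_{i-1}\|_1\geq\frac{2\rho(X)}{p}\geq n-d-\frac{n+1}{p}.$$
Thus two points in one fiber of $f$ are at distance at least $n-d-(n+1)/p$. The prime $p$ can be arbitrarily large, and $\|x-y\|_1$ attains its maximum on the compact set $\{(x,y)\colon f(x)=f(y)\}$. This maximum is therefore at least $n-d$.
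\end{proof}

\begin{remark}
The proof also handles a box with side lengths $0<b_1\leq\cdots\leq b_n$ in the $\ell_1$-metric. Put $m=n-d$ and $t_e=2\rho(z^e)/p\in[0,1]$. After rescaling the box to the cube, the average distance between consecutive rows of $X$, measured in the box, is at least
$$\sum_{e=1}^nb_et_e\geq\sum_{e=1}^m(b_e-b_m)+b_m\sum_{e=1}^nt_e\geq b_1+\cdots+b_m-\frac{(n+1)b_m}{p}.$$
Projecting onto the $d$ longest sides gives a matching upper bound. So the Urysohn $d$-width of the box is the sum of its $n-d$ shortest sides.
\end{remark}

\subsection{Proofs of Theorem~\ref{thm:chain} and Corollary~\ref{cor:red}}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $d+1$ be the largest number of colors on a maximal chain. We must show that $n-d\leq D$, so we may assume that $d<n$. The color sets of the chains form a simplicial complex $Y$ of dimension $d$. Identify subsets of $[n]$ with their indicator vectors, and triangulate $[0,1]^n$ by chains. The coloring extends affinely to a simplicial map $f\colon[0,1]^n\to Y$.

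Let $x,y$ be given by Theorem~\ref{thm:width}, and let $\alpha_c$ be the barycentric coordinate of $f(x)=f(y)$ at the color $c$. Write $x$ and $y$ in barycentric coordinates and group the vertices by color. This gives
$$x=\sum_{c\colon\alpha_c>0}\alpha_cx_c\qquad\text{and}\qquad y=\sum_{c\colon\alpha_c>0}\alpha_cy_c,$$
where $x_c$ and $y_c$ lie in the convex hull of the color class $c$. That hull has $\ell_1$-diameter at most $D$. Hence
$$n-d\leq\|x-y\|_1\leq\sum_{c\colon\alpha_c>0}\alpha_c\|x_c-y_c\|_1\leq D.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:red}]
Color each set by its component in the red spanning subgraph of $Q_n$, and let $D$ be the largest Hamming diameter of a component. Every maximal chain receives at most $n-m+1$ colors. Theorem~\ref{thm:chain} gives $D\geq m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sep} and~\ref{thm:matroid}}

The classes of an $\HH$-separating map have Hamming diameter at most $n-\cd(\HH)$. So Theorem~\ref{thm:chain} immediately gives a chain with $\cd(\HH)$ changes. To reach $\ecd(\HH)$, we append one bit to each label.

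\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Put $t=\ecd(\HH)$. We define a positive integer $k$ and a hypergraph $\HH'$ on $[n']$ as follows.
\begin{itemize}
\item If $n-t$ is odd, write $n-t=2k-1$, and let $n'=n$ and $\HH'=\HH$.
\item If $n-t$ is even, write $n-t=2k-2$, let $n'=n+1$, and obtain $\HH'$ by adding the isolated vertex $n+1$.
\end{itemize}
In both cases $t=n'-2k+1$. Furthermore, $\HH'$ has no two disjoint independent $k$-sets. Otherwise, their intersections with $[n]$ would be disjoint independent sets of $\HH$ whose sizes differ by at most one and sum to more than $n-t$.

For $S\subseteq[n']$, let $\beta(S)=1$ if $S$ contains an independent $k$-set of $\HH'$, and let $\beta(S)=0$ otherwise. Color $S$ by the pair
$$\big(\varphi(S\cap[n]),\beta(S)\big).$$
Suppose that $S$ and $T$ have the same color and that $|S\setminus T|\geq k$. Since $\varphi$ is $\HH$-separating, $S\setminus T$ is independent in $\HH'$, and so $\beta(S)=1$. Then $\beta(T)=1$ as well. Thus each of the disjoint sets $S\setminus T$ and $T$ contains an independent $k$-set, a contradiction. By symmetry, every color class has Hamming diameter at most $2k-2$.

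By Theorem~\ref{thm:chain}, some maximal chain in $2^{[n']}$ receives at least $n'-2k+3=t+2$ colors, so the color changes at least $t+1$ times along it. The monotone bit $\beta$ changes at most once. Hence $\varphi(S\cap[n])$ changes at least $t$ times. Intersecting the members of the chain with $[n]$ gives the required maximal chain in $2^{[n]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $u_A$ be the element assigned to $A\in E(\HH)$. For $S\subseteq[n]$, write $\bar S=[n]\setminus S$, and let $F(S)$ be the flat spanned by $\{u_A\colon A\in E(\HH),\ A\subseteq S\}$. By the definition of an independent representation,
\begin{equation}\label{eq:flat}
u_A\notin F(S)\quad\text{whenever}\quad A\cap S=\varnothing.
\end{equation}
If $\rk F(S)\geq l$ and $\rk F(\bar S)\geq m$ for some $S$, we can choose $V_1$ among the edges contained in $S$ and $V_2$ among those contained in $\bar S$. Suppose that there is no such $S$, and define
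$$\varphi(S)=\begin{cases}(0,F(S))&\text{if }\rk F(S)\leq l-1,\\ (1,F(\bar S))&\text{otherwise.}\end{cases}$$
In the second case, $\rk F(\bar S)\leq m-1$.

The map $\varphi$ is $\HH$-separating. Indeed, let $A\subseteq S\setminus T$ be an edge. By~\eqref{eq:flat}, the element $u_A$ lies in $F(S)\setminus F(T)$ and in $F(\bar T)\setminus F(\bar S)$. So $\varphi(S)\neq\varphi(T)$ in all cases.

Along a maximal chain, the first entry of $\varphi$ changes at most once. While it is $0$, the flats $F(S)$ increase and have ranks in $\{0,\ldots,l-1\}$, so they change at most $l-1$ times. While it is $1$, the flats $F(\bar S)$ decrease and change at most $m-1$ times. In total, $\varphi$ has at most $l+m-1<\ecd(\HH)$ changes, contrary to Theorem~\ref{thm:sep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
By~\eqref{eq:flat}, the map $S\mapsto F(S)$ is $\HH$-separating. It has at most $\rk M$ changes along any chain, so $\rk M\geq\ecd(\HH)$. A proper coloring with at most $q$ colors in each closed neighborhood is an independent representation over a uniform matroid of rank at most $q$. Finally, the rows of a matrix as in the definition of minrank form an independent representation over its row space: row $v$ is nonzero in column $v$, where the rows of all neighbors of $v$ vanish.
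\end{proof}

\section{Comparing the results with the alternation bound and with Stahl's conjecture}\label{sec:compare}

\subsection{Comparing with the alternation bound}

Fix a linear order on the $n$ vertices of $\HH$. Consider the longest increasing sequence of vertices whose odd-indexed terms form an independent set and whose even-indexed terms form an independent set. The {\it alternation number} $\alt(\HH)$ is the minimum of this length over all orders. Alishahi and Hajiabolhassan~\cite{AH} proved that $\chi(\KG(\HH))\geq n-\alt(\HH)\geq\cd(\HH)$.

In~\cite{AA}, this bound is compared with the equitable defect for particular hypergraphs. A graph has many Kneser representations, however, and a bound that is poor for one of them may be sharp for another. Corollary~\ref{cor:rank} gives a gap that no choice of representation can close. Recall that the {\it Schrijver graph} $\SG(n,k)$ is $\KG(\HH)$, where the edges of $\HH$ are the $k$-subsets of $[n]$ with no two cyclically consecutive elements.

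\begin{proposition}\label{prop:alt}
Let $t=n-2k+2\geq3$ be odd and let $n\geq4t^2-7t$. The hypergraph $\HH$ defining $\SG(n,k)$ satisfies $n-\alt(\HH)\geq t-1$. In contrast, every hypergraph $\HH'$ with $\KG(\HH')\cong\SG(n,k)$ satisfies $\ecd(\HH')\leq(t+3)/2$.
\end{proposition}

\begin{proof}
If $v_1<\cdots<v_{2k}$ in the natural order, then $\{v_1,v_3,\ldots,v_{2k-1}\}$ is an edge of $\HH$. Hence $\alt(\HH)\leq2k-1$. Under the stated assumptions, $\psi(\SG(n,k))=(t+3)/2$ by~\cite[Theorem~3]{ST06}. Now apply Corollary~\ref{cor:rank} to $\HH'$.
\end{proof}

Taking $t\geq7$ shows that Theorems~\ref{thm:sep} and~\ref{thm:matroid} and Corollary~\ref{cor:rank} all become false if $\ecd(\HH)$ is replaced by $n-\alt(\HH)$.

\subsection{Comparing with Stahl's conjecture}

Stahl~\cite{Sta} conjectured that, for $n>2k$, a homomorphism $\KG(n,k)\to\KG(N,K)$ exists only if
\begin{equation}\label{eq:stahl}
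N-2K\geq\lceil K/k\rceil\,(n-2k).
\end{equation}
We do not prove this conjecture, but it would follow from a stronger form of Corollary~\ref{cor:red}. A path in $Q_n$ is a {\it geodesic} if it changes each coordinate at most once.

\begin{question}\label{q:geo}
If every maximal chain in $Q_n$ has at least $m$ red edges, must there be a red geodesic with $m$ edges?
\end{question}

\begin{proposition}
A positive answer to Question~\ref{q:geo} implies Stahl's conjecture.
\end{proposition}

\begin{proof}
Put $q=\lceil K/k\rceil$, and suppose that a homomorphism violates~\eqref{eq:stahl}. For $S\subseteq[n]$, let $c(S)\subseteq[N]$ be the union of the images of the $k$-subsets of $S$. Disjoint sets $S,T$ satisfy $c(S)\cap c(T)=\varnothing$. Color an edge $S\subset S'$ of $Q_n$ red in each of the following cases:
\begin{itemize}
\item[{\rm a)}] $|S'|\leq k-1$;
\item[{\rm b)}] $|S|\geq n-k+1$;
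\item[{\rm c)}] $k\leq|S|<n-k$ and $|c(S')\setminus c(S)|\leq q-1$.
\end{itemize}
We have $|c(S)|=K$ when $|S|=k$, and $|c(S)|\leq N-K<K+q(n-2k)$ when $|S|=n-k$. So every maximal chain has an edge of type c), and hence at least $2k-1$ red edges.

Take a red geodesic with $2k-1$ edges. Red edges of different types share no vertex, and the vertices involved in type a), or in type b), form a set of Hamming diameter at most $2k-2$. The geodesic therefore consists of edges of type c). In one of its two directions it deletes at least $k$ elements. Follow it in that direction from its first vertex $S$ to the vertex $T$ reached by the $k$th deletion. Then $A=S\setminus T$ has $k$ elements and $c(A)\subseteq c(S)\setminus c(T)$. Each deletion removes at most $q-1$ elements from the current value of $c$, and insertions remove none. Thus $K\leq k(q-1)$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:width} places two distant points in one fiber but gives no control over a path between them, so it leaves Question~\ref{q:geo} open.

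\begin{thebibliography}{99}

\bibitem{AA} R.~Abyazi Sani, M.~Alishahi, A new lower bound for the chromatic number of general Kneser hypergraphs, European J. Combin. 71 (2018) 229--245.

\bibitem{AKV} A.~Akopyan, R.~Karasev, A.~Volovikov, Borsuk--Ulam type theorems for metric spaces, arXiv:1209.1249.

\bibitem{AH} M.~Alishahi, H.~Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, J. Combin. Theory Ser. B 115 (2015) 186--209.

\bibitem{AM} M.~Alishahi, F.~Meunier, Topological bounds for graph representations over any field, SIAM J. Discrete Math. 35 (2021) 91--104.

\bibitem{Dold} A.~Dold, Simple proofs of some Borsuk--Ulam results, Contemp. Math. 19 (1983) 65--69.

\bibitem{Dol} V.~L. Dol'nikov, A combinatorial inequality, Sibirsk. Mat. Zh. 29 (1988) 53--58.

\bibitem{ES} S.~Eilenberg, N.~Steenrod, Foundations of Algebraic Topology, Princeton University Press, 1952.

\bibitem{EFHKRS} P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl, \'A.~Seress, Coloring graphs with locally few colors, Discrete Math. 59 (1986) 21--34.

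\bibitem{Fan} K.~Fan, Evenly distributed subsets of $S^n$ and a combinatorial application, Pacific J. Math. 98 (1982) 323--325.

\bibitem{FS} F.~Frick, P.~Sober\'on, The topological Tverberg problem beyond prime powers, arXiv:2005.05251.

\bibitem{Gou} A.~Gournay, Width of $\ell^p$ balls, arXiv:0711.3081.

\bibitem{Hav} I.~Haviv, Topological bounds on the dimension of orthogonal representations of graphs, European J. Combin. 81 (2019) 84--97.

\bibitem{IJ} M.~Izydorek, J.~Jaworowski, Antipodal coincidence for maps of spheres into complexes, Proc. Amer. Math. Soc. 123 (1995) 1947--1950.

\bibitem{Kar} R.~N. Karasev, A topological central point theorem, Topology Appl. 159 (2012) 864--868.

\bibitem{Lov} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, J. Combin. Theory Ser. A 25 (1978) 319--324.

\bibitem{Mat} J.~Matou\v{s}ek, Using the Borsuk--Ulam Theorem, Springer, 2003.

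\bibitem{Meu} F.~Meunier, Colorful subhypergraphs in Kneser hypergraphs, Electron. J. Combin. 21 (2014) P1.8.

\bibitem{Shc} E.~V. Shchepin, On a problem of L.~A. Tumarkin, Dokl. Akad. Nauk SSSR 217 (1974) 42--43.

\bibitem{ST06} G.~Simonyi, G.~Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, Combinatorica 26 (2006) 587--626.

\bibitem{ST07} G.~Simonyi, G.~Tardos, Colorful subgraphs in Kneser-like graphs, European J. Combin. 28 (2007) 2188--2200.

\bibitem{Sta} S.~Stahl, $n$-tuple colorings and associated graphs, J. Combin. Theory Ser. B 20 (1976) 185--203.

\bibitem{Ste} M.~I. Stesin, Aleksandrov diameters of finite-dimensional sets and of classes of smooth functions, Dokl. Akad. Nauk SSSR 220 (1975) 1278--1281.

\bibitem{Zie} G.~M. Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, Invent. Math. 147 (2002) 671--691.

\end{thebibliography}

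\end{document}
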